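\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\Aff}{{\mathbf A}}
\newcommand{\Gm}{{\mathbf G}_m}
\newcommand{\HN}{\mathcal H_N}
\newcommand{\OF}{{\mathfrak O}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\lt}{{\mathfrak t}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\tf}{{\mathrm t}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\supnorm}[1]{\| #1 \|_{\infty}}

\begin{document}

\title[Optimal suprema for quantized cat maps]
{Optimal suprema and value distribution for Hecke eigenfunctions of
quantized cat maps}
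\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large the Hecke eigenfunctions of a quantized cat map
can be. On the two-dimensional torus their supremum is $O(N^{1/4})$
for every value of the inverse Planck constant $N$, and this is best
possible. On the torus of dimension $2d$ we find the exact growth
exponent for every map with distinct eigenvalues. It equals $(d+r)/4$,
where $r$ is an integer read off from the rational invariant isotropic
subspaces of the map.

For prime $N$ and a generic map, we show that the amplitudes of the
Hecke eigenfunctions of multiplicity one are asymptotically independent
and distributed like $|\tr u|$, with $u$ random in $SU(2^d)$. For $d=1$
this extends the semi-circle law of Kurlberg and Rudnick from the split
primes to all primes.
\end{abstract}

\maketitle

\section{Introduction}

The size and the value distribution of eigenfunctions are basic
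questions about a classically chaotic quantum system \cite{Be}. A model
in which they can be answered is the quantized cat map \cite{HB}. Here a
matrix $A\in Sp(2d,\Z)$ with distinct eigenvalues acts on the torus of
dimension $2d$, and for each integer $N\geq1$ it is quantized as a
unitary operator on $\HN=L^2((\Z/N\Z)^d)$. This operator lies in a
commuting family of \emph{Hecke operators}, introduced by Kurlberg and
Rudnick \cite{KR1} for $d=1$ and by Kelmer \cite{Ke} in general. Their
joint eigenfunctions are the \emph{Hecke eigenfunctions}. The
definitions are recalled in section~\ref{background}.

We normalize eigenfunctions by $N^{-d}\sum_Q|\psi(Q)|^2=1$, and write
$M(N)$ for the largest value of $\supnorm\psi$ among Hecke
eigenfunctions in $\HN$. The trivial bound is $M(N)\leq N^{d/2}$. For
$d=1$, Kurlberg and Rudnick \cite{KR2} proved that
$M(N)\ll N^{3/8+\epsilon}$, and that the amplitudes have a semi-circle
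distribution when $N$ runs through the primes modulo which $A$ is
diagonalizable (the split primes). We improve both results. Implied
constants may depend on $A$.

\subsection{Suprema on the two-dimensional torus}
Let $\nu(N)$ be the number of primes dividing $N$.

\begin{thm}\label{thm1}
Let $d=1$, and write $N=N_0N_1^2$ with $N_0$ square-free. Then
$$
\tfrac12 N_1^{1/2}\leq M(N)\ll 6^{\nu(N_0)/2}N_1^{1/2}.
$$
In particular $\supnorm\psi\ll N^{1/4}$ for every $N$ and every Hecke
eigenfunction $\psi$.
\end{thm}

Thus $M(N)$ is determined up to a factor $N^{\epsilon}$ for each
individual $N$, and up to a constant when $N$ is a square.

\subsection{Suprema in higher dimensions}
Let $L=\{(0,n_2)\}\subset\Q^{2d}$ be the Lagrangian subspace of
frequencies of observables that depend only on position. Put
$$
r=r(A)=\max_W\big(2\dim(L\cap W)-\dim W\big),
$$
where $W$ runs over the $A$-invariant isotropic subspaces of $\Q^{2d}$,
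including $W=0$. Then $0\leq r\leq d$.

\begin{thm}\label{thm2}
For all $N$ and all $\epsilon>0$,
$$
M(N)\ll_\epsilon N^{(d+r)/4+\epsilon}.
$$
If $N$ is a square then $M(N)\geq 2^{-d}N^{(d+r)/4}$.
\end{thm}

If the characteristic polynomial of $A$ is irreducible, then $r=0$ and
the exponent is $d/4$. At the other extreme, $r=d$ exactly when $L$ is
invariant. In every other case there is a power saving over the trivial
bound.

\subsection{Value distribution}
Call $A$ \emph{generic} if the following hold over $\C$:
\begin{enumerate}
\item[(G1)] $L$ is transverse to each of the $2^d$ invariant Lagrangian
subspaces.
\item[(G2)] There is no splitting $\C^{2d}=V'\oplus V''$ into nonzero
invariant symplectic subspaces with $L=(L\cap V')\oplus(L\cap V'')$.
\end{enumerate}
These conditions hold on a nonempty Zariski open subset of $Sp_{2d}$,
which meets every congruence subgroup. For $d=1$ they hold for every
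hyperbolic $A$.

Call a Hecke eigenfunction \emph{simple} if its joint eigenspace is
one-dimensional. For a large prime $N=p$, all but $O(p^{d-1})$ members
of a Hecke basis are simple.

\begin{thm}\label{thm3}
Let $A$ be generic and fix $s\geq1$. For each large prime $p$, choose
pairwise orthogonal simple Hecke eigenfunctions
$\psi_1,\dots,\psi_s\in\mathcal H_p$.
\begin{enumerate}
\item For any intervals $I_1,\dots,I_s$, as $p\to\infty$,
$$
\frac1{p^d}\#\{Q: |\psi_j(Q)|\in I_j\text{ for all }j\}\to
\prod_{j=1}^s\operatorname{Haar}\{u\in SU(2^d):|\tr u|\in I_j\}.
$$
\item If $A$ is diagonalizable modulo $p$, then
$\supnorm{\psi_j}\leq2^d(1-1/p)^{-d/2}$.
\end{enumerate}
\end{thm}

For $d=1$ the limit is the semi-circle law, now at inert as well as
split primes. In general the $2j$-th moment of the limit is $j!$ for
$j\leq2^d$. So as $d$ grows the limit approaches the law of the modulus
of a complex Gaussian, in keeping with the random wave model \cite{Be}.

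\subsection{Comparison with earlier work}
For $d=1$, Kurlberg \cite{Ku} and, independently, Gurevich and Hadani
\cite{GH1} showed that $M(p)$ is bounded at inert primes. Kurlberg
deduced that $M(N)\ll N^\epsilon$ for square-free $N$.

The work closest to Theorem~\ref{thm1} is that of Olofsson
\cite{O1,O2}. He found the eigenfunctions that give the lower bound,
and proved $M(N)\ll N^{1/4}$ for $N$ outside a small exceptional set. He
also studied the value distribution modulo higher prime powers. The
exceptions come from finitely many bad primes; in \cite{O1} these are
$2$, $3$, the ramified primes, and the primes modulo which $A$ is
triangular. Our Lemma~\ref{goodprimes} treats the good primes by another
route and overlaps with his results. What is new in Theorem~\ref{thm1}
is that no $N$ is excluded. To our knowledge the best exponent previously
proved for all $N$ was $3/8+\epsilon$; see the summary in \cite{KK}.

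We know of no earlier upper bounds of the kind in Theorem~\ref{thm2} for
$d\geq2$. Its lower bound combines Olofsson's construction with Kelmer's
scars on invariant isotropic subspaces \cite{Ke}.

The split case of Theorem~\ref{thm3} for $d=1$ is the result of
\cite{KR2}, which rests on a theorem of Katz \cite{Ka1}. The value
distribution problem is also discussed in \cite{GH1}, but we know of no
earlier proof for inert primes or for $d\geq2$. The use of sheaves to
handle non-split Hecke groups goes back to Gurevich and Hadani
\cite{GH1,GH2}. Our monodromy argument is a form of Larsen's
alternative, as developed by Katz \cite{Ka3}.

\section{Background}\label{background}

Details can be found in \cite{KR1,Ke}. We write $e_N(x)=e^{2\pi ix/N}$.

\subsection{Classical dynamics}
We assume that $A\equiv I$ modulo $2$, and modulo $4$ when $N$ is even.
For $d=1$, such a matrix with distinct eigenvalues is hyperbolic.
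Matrices act on row vectors $n=(n_1,n_2)$, and the symplectic form is
$\omega(m,n)=m_1\cdot n_2-m_2\cdot n_1$. The lower left $d\times d$
block of a matrix $g$ is denoted $c(g)$. It is the matrix of the
bilinear form $\omega(ug,v)$ on $L$.

Let $\lambda_1^{\pm1},\dots,\lambda_d^{\pm1}$ be the eigenvalues of $A$.
Over a number field there are linear coordinates $a_i,b_i$, which $A$
multiplies by $\lambda_i,\lambda_i^{-1}$, such that
$$
\omega(u,v)=\sum_{i=1}^d\big(a_i(u)b_i(v)-b_i(u)a_i(v)\big).
$$
The invariant subspaces are the coordinate subspaces. The centralizer of
$A$ in $Sp_{2d}$ is a torus $\TT$, whose elements multiply $a_i,b_i$ by
$t_i,t_i^{-1}$. Its Lie algebra is denoted $\lt$.

\subsection{Observables}
The elementary observables act on $\HN$ by
$$
(T_N(n)\psi)(Q)=e_{2N}(n_1\cdot n_2)e_N(n_2\cdot Q)\psi(Q+n_1).
$$
They depend on $n$ modulo $2N$ and satisfy
$$
T_N(m)T_N(n)=e_{2N}(\omega(m,n))T_N(m+n).
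$$
Moreover $|\tr T_N(n)|$ is $N^d$ if $n\equiv0\bmod N$, and $0$
otherwise.

\subsection{Hecke eigenfunctions}
The ring $\OF=\Z[A]$ has an involution with $A^*=A^{-1}$. The Hecke
group $\CC_N$ consists of the $g\in\OF/2N\OF$ with $gg^*=1$ that are
congruent to $1$ modulo $2$, and modulo $4$ if $N$ is even. For
$g\in\CC_N$ there is a unitary operator $U_N(g)$, unique up to a scalar,
such that
\begin{equation}\label{egorov}
U_N(g)^{-1}T_N(n)U_N(g)=T_N(ng).
\end{equation}
These are the Hecke operators. They commute with each other, and their
joint eigenfunctions do not depend on the choice of scalars.

\section{Proof of Theorem~\ref{thm1}}

\subsection{Spectral expansions}
In this subsection $d$ is arbitrary. Write $B(Q,Q')$ for the matrix
entries of an operator $B$ on $\HN$. If $\Pi$ is the orthogonal
projection onto a space with orthonormal basis $\psi_j$, then
\begin{equation}\label{diag}
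\sum_j|\psi_j(Q)|^2=N^d\,\Pi(Q,Q).
\end{equation}
Put
$$
\kappa_N(g)=\#\{m\in(\Z/N\Z)^d: m\,c(g)\equiv0\bmod N\}.
$$
For $d=1$, the projection below is used in \cite{Ku}, and a kernel bound
of the same type in \cite{KK}.

\begin{lem}\label{expansion}
Let $\psi$ be a Hecke eigenfunction, $U_N(g)\psi=\chi(g)\psi$, and let
$H$ be a subgroup of $\CC_N$. Then
\begin{equation}\label{pretrace}
|\psi(Q)|^2\leq\frac{N^d}{|H|}\sum_{g\in H}\overline{\chi(g)}\,U_N(g)(Q,Q).
\end{equation}
Moreover $|U_N(g)(Q,Q)|^2\leq\kappa_N(g)/N^d$ for all $g\in\CC_N$.
\end{lem}

\begin{proof}
The operators $\overline{\chi(g)}U_N(g)$ are multiplicative up to
scalars and they fix $\psi$, so they form a unitary representation of
$H$. Their average is an orthogonal projection whose image contains
$\psi$. Now \eqref{pretrace} follows from \eqref{diag}.

The projection onto the delta function at $Q$ is
$$
P=N^{-d}\sum_{m\bmod N}e_N(-m\cdot Q)T_N(0,m).
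$$
With $U=U_N(g)$, formula \eqref{egorov} gives
$$
|U(Q,Q)|^2=\tr(U^{-1}PUP)\leq
N^{-2d}\sum_{m,m'}\big|\tr T_N((0,m)g+(0,m'))\big|.
$$
Exactly $\kappa_N(g)$ terms are nonzero, and each of them equals $N^d$.
\end{proof}

To produce subgroups, let $Y_p=(\OF\otimes\Z_p)^\times$ for odd $p$ and
$Y_2=1+4(\OF\otimes\Z_2)$. Each $Y_p$ has measure at least $4^{-2d}$ in
$\OF\otimes\Z_p\simeq\Z_p^{2d}$. The map $y\mapsto y/y^*$ is a
homomorphism $\prod_pY_p\to\CC_N$, so it carries Haar measure to the
uniform measure on its image. Taking this image for $H$, we get
\begin{equation}\label{product}
M(N)^2\leq N^{d/2}\prod_{p^k\|N}I_p(k),
\end{equation}
where $I_p(k)$ is the mean of $\kappa_{p^k}(y/y^*)^{1/2}$ over $y\in Y_p$.

Both lower bounds come from the next lemma.

\begin{lem}\label{lower}
Let $\Gamma$ be an $A$-invariant subgroup of $(\Z/N\Z)^{2d}$ on which
$\omega$ vanishes. Then $M(N)^2\geq4^{-d}|\Gamma\cap L|$, where $L$ is
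taken modulo $N$.
\end{lem}

\begin{proof}
The map $v\mapsto T_N(2v)$ is a representation of $\Gamma$, so its
average $\Pi$ is an orthogonal projection. By \eqref{egorov}, $\Pi$
commutes with the Hecke operators, and its image therefore has an
orthonormal basis of Hecke eigenfunctions $\psi_j$.

The entry $T_N(2v)(0,0)$ is $1$ if $2v_1\equiv0\bmod N$, and $0$
otherwise. Hence
$$
\sum_j|\psi_j(0)|^2\geq N^d|\Gamma\cap L|/|\Gamma|.
$$
At most $4^d$ of the operators $T_N(2v)$ have nonzero trace, so the
number of the $\psi_j$ is $\tr\Pi\leq4^dN^d/|\Gamma|$. The lemma follows.
\end{proof}

\subsection{The good primes}
For the rest of this section $d=1$. Call $p$ \emph{good} if $p>100$ and
$p\nmid c(A)((\tr A)^2-4)$. All but finitely many primes are good.

We recall some facts from section 4 of \cite{KR1}. The operators
$U_N(g)$ are tensor products over the prime powers $p^k\|N$. For odd $p$
the factor is a representation $U_{p^k}$ of $SL_2(\Z/p^k\Z)$. It
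satisfies \eqref{egorov} with respect to the operators
$$
\tau(v)\phi(x)=e_{p^k}(\rho(v_1v_2+2v_2x))\phi(x+v_1),
$$
where $\rho$ is a unit depending on $N$. The kernel bound of
Lemma~\ref{expansion} holds for each factor, with the same proof. If
$c(g)$ is a unit, the formulas for the generators and the Bruhat
decomposition give
\begin{equation}\label{kernel}
U_{p^k}(g)(Q,Q)=\gamma\,p^{-k/2}\Lambda(c(g))^k\,
e_{p^k}\Big(\rho Q^2\,\frac{\tr g-2}{c(g)}\Big).
\end{equation}
Here $\Lambda$ is the Legendre symbol, and $\gamma$ is a number of
modulus one that does not depend on $g$ or $Q$.

Let $p$ be good. Put $X=A-\frac12\tr A$, so that $X^2=D$ is a unit
modulo $p$. The $p$-component of the Hecke group is
$$
\CC=\{x+yX: x^2-Dy^2\equiv1\bmod p^k\},\qquad|\CC|=p^{k-1}(p\pm1).
$$

\begin{lem}\label{goodprimes}
For every character $\chi$ of $\CC$ and every $Q$, the nonnegative
number
$$
S=\frac{p^k}{|\CC|}\sum_{g\in\CC}\overline{\chi(g)}\,U_{p^k}(g)(Q,Q)
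$$
is at most $p^{k/2}$ if $k$ is even, and at most $6p^{(k-1)/2}$ if $k$
is odd.
\end{lem}

\begin{proof}
Suppose first that $k=2m$, that $\chi$ is trivial, and that $p^m\mid Q$.
Let $\phi_0$ be the indicator function of $p^m\Z/p^k\Z$. It is fixed by
every $U_{p^k}(g)$, as one sees on generators (cf.\ \cite{O1}), and by
$\tau(v)$ whenever $p^m\mid v$.

Let $v=(0,b)$ with $p^j\|b$ and $j<m$. Put $i=k-1-2j$, so that
$i\geq m-j$, and let $g=(1+p^iX)/(1-p^iX)$. Then $vg\equiv v\bmod p^m$,
and $\omega(v,vg)=-b^2c(g)$ is exactly divisible by $p^{k-1}$. Therefore
$$
U_{p^k}(g)^{-1}\tau(v)\phi_0=\tau(vg)\phi_0
=e_{p^k}(-\rho\,\omega(v,vg))\,\tau(v)\phi_0,
$$
and the eigenvalue is not $1$. So a $\CC$-invariant function is
orthogonal to every such $\tau(v)\phi_0$. These functions are the
nontrivial characters of $p^m\Z/p^k\Z$, extended by zero. An invariant
function is thus constant on this set of $p^m$ points, and if it has
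norm one its square modulus there is at most $p^m$. By \eqref{diag},
$S\leq p^{k/2}$.

In all other cases we show that $S\leq6p^{(k-1)/2}$. This suffices since
$p>100$. For $1\leq j\leq k$ there are $2p^{k-j}$ elements $x+yX\in\CC$
with $p^j\mid y$. By the kernel bound, the terms with $p\mid y$
contribute at most
\begin{equation}\label{tail}
p^{k/2}\sum_{j\geq1}\frac{2p^{1-j}}{p-1}\,p^{j/2}\leq2.3\,p^{(k-1)/2}.
\end{equation}

The remaining elements are $g(u)=(1+uX)/(1-uX)$, where $u$ and $1-Du^2$
are units modulo $p^k$. Here $y=2u/(1-Du^2)$ and $(x-1)/y=Du$. Let
$l\geq1$ be least such that $\chi$ factors through reduction modulo
$p^l$ and $p^{k-l}\mid Q^2$. By \eqref{kernel}, the contribution of
these elements has modulus
\begin{equation}\label{mainsum}
\frac{p^{k/2}}{|\CC|}\Big|\sum_{u\bmod p^k}\overline{\chi(g(u))}\,
\Lambda(u(1-Du^2))^k\,e_{p^l}(au)\Big|,
\end{equation}
where $a$ is a unit multiple of $Q^2/p^{k-l}$. There are three cases.

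If $l\geq2$, write $\chi(1+p^{l-1}hX)=e_p(\lambda h)$, computing modulo
$p^l$. By the minimality of $l$, the prime $p$ does not divide both $a$
and $\lambda$. We have
$$
g(u+p^{l-1}h)\equiv g(u)\Big(1+\frac{2p^{l-1}hX}{1-Du^2}\Big)\bmod p^l.
$$
Averaging over $h$ removes every $u$ except those with
$a(1-Du^2)\equiv2\lambda\bmod p$. These lie in at most two classes
modulo $p$, so the sum in \eqref{mainsum} has modulus at most $2p^{k-1}$.

If $l=1$ and $k$ is even, then $p^{k/2}\mid Q$ and $p\mid a$. By our
assumption $\chi$ is then nontrivial. The sum is $p^{k-1}$ times the sum
of $\overline\chi$ over the elements other than $\pm1$ modulo $p$. Its
modulus is again at most $2p^{k-1}$.

If $l=1$ and $k$ is odd, the sum is $p^{k-1}$ times a complete character
sum on the projective line minus $\{0,\infty,\pm D^{-1/2}\}$. The
character is ramified at $0$ because of the factor $\Lambda(u)$. It is
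tame except at $\infty$, where the Swan conductor is at most $1$. By
Weil's theorem the complete sum has modulus at most $3\sqrt p$ (compare
\cite{Ku}).

In each case \eqref{mainsum} is at most $3.1\,p^{(k-1)/2}$. Together
with \eqref{tail} this proves the lemma.
\end{proof}

\subsection{Conclusion of the proof}
Let $p$ be any prime and let $y=s+tA\in Y_p$. Then $y/y^*=y^2/\det y$
and $c(y^2)=c(A)\,t\,(2s+t\tr A)$, where $c(A)\neq0$ because $A$ is
hyperbolic. Hence
$$
I_p(k)\leq16\int_{\Z_p^2}|c(A)\,t\,(2s+t\tr A)|_p^{-1/2}\,ds\,dt.
$$
The two linear forms are independent, so the integral is finite. It does
not depend on $k$.

Write $N=N'N''$, where $N''$ is the part of $N$ composed of good primes.
In \eqref{pretrace}, take for $H$ the product of the groups $\CC$ at the
good primes and the images of the $Y_p$ at the other primes. The right
side of \eqref{pretrace} then factors. As in \eqref{product}, the factor
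belonging to $N'$ is at most
$$
N'^{\,1/2}\prod_{p^k\|N'}I_p(k)\ll\prod_{p^k\|N'}p^{\lfloor k/2\rfloor},
$$
since only finitely many primes are involved. The other factors are
bounded by Lemma~\ref{goodprimes}. This gives
$M(N)^2\ll6^{\nu(N_0)}N_1$. As $6^{\nu(N_0)}\ll N_0^{1/2}$, we also get
$M(N)\ll N^{1/4}$.

For the lower bound, apply Lemma~\ref{lower} to
$\Gamma=N_0N_1\Z^2/N\Z^2$, for which $|\Gamma\cap L|=N_1$. \qed

\section{Proof of Theorem~\ref{thm2}}

\subsection{The generic rank}
We first relate $r$ to the blocks $c(g)$. The differentiation below is a
familiar device for spaces of singular matrices, cf.\ \cite{Lo}.

\begin{lem}\label{rank}
There is $g\in\TT(\C)$ such that $c(g)$ has rank at least $d-r$.
\end{lem}

\begin{proof}
We work over $\C$. The kernel of $c(g)$ is $K_g=\{u\in L:ug\in L\}$. Let
$r_0$ be its least dimension, and let $\TT^\circ$ be the Zariski open
set on which this is attained. The $K_g$ form a vector bundle over
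$\TT^\circ$. Let $W$ be the smallest invariant subspace containing $K_g$
for all $g\in\TT^\circ$. It is stable under the automorphisms of $\C$,
so it is defined over $\Q$.

Since $\TT^\circ$ is irreducible, we can fix $g\in\TT^\circ$ such that
any coordinate $a_i$ or $b_i$ that vanishes on $K_g$ vanishes on $W$.
Put $L_W=L\cap W$. Then $K_h=L_W\cap L_Wh^{-1}$ for all $h\in\TT^\circ$.

Given $u\in K_g$ and $X\in\lt$, choose a smooth path
$u(z)\in K_{g\exp(zX)}$ with $u(0)=u$. Both $u(z)$ and $u(z)g\exp(zX)$
lie in $L_W$. Differentiating at $z=0$ gives
\begin{equation}\label{tangent}
uX\in L_W+L_Wg^{-1}.
\end{equation}
The vector $u$ lies in both Lagrangians $L$ and $Lg^{-1}$, so
$\omega(uX,u)=0$.

Let $X_i\in\lt$ multiply $a_i$ by $1$, $b_i$ by $-1$, and the other
coordinates by $0$. Taking $X=X_i$ we find that $a_ib_i=0$ on $K_g$. So
for each $i$, one of $a_i,b_i$ vanishes on $K_g$, and hence on $W$. It
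follows that $W$ is isotropic and is spanned by the spaces $K_gX_i$. By
\eqref{tangent}, $W=L_W+L_Wg^{-1}$. Therefore
$r_0=2\dim L_W-\dim W\leq r$.
\end{proof}

\subsection{A counting problem}
We must count how often a minor of $c(g)$ is highly divisible by $p$,
uniformly in $p$.

\begin{lem}\label{moments}
Let $f\in\Z[y_1,\dots,y_h]$ be nonzero. Suppose that in some linear
coordinates on $\C^h$ it has degree at most two in each variable. Then
for $0<s<1/2$,
$$
\sup_p\int_{\Z_p^h}|f(y)|_p^{-s}\,dy<\infty.
$$
\end{lem}

\begin{proof}
We claim that $|f|^{-2s}$ is locally integrable on $\C^h$. Regard $f$ as
a polynomial of degree $e\leq2$ in one of the given coordinates $z$,
with leading coefficient $f_e$. Factoring it and applying
Cauchy--Schwarz, we see that the integral of $|f|^{-2s}$ over a fixed
disc in $z$ is $O(|f_e|^{-2s})$. This is uniform in the roots, because
$4s<2$. The claim follows by induction on $h$.

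Take an embedded resolution of $f=0$ over $\Q$. Along its divisors
$E_i$, let $f$ vanish to order $\alpha_i$ and the Jacobian to order
$\beta_i-1$. Local integrability means that $\beta_i>s\alpha_i$ for all
$i$. For each $p$, the change of variables formula expresses our
integral as a finite sum of constant multiples of integrals of monomials
$\prod|z_i|_p^{\beta_i-1-s\alpha_i}$, so it is finite. For all but
finitely many $p$, Denef's formula \cite[\S3]{Den} gives its value as
$$
p^{-h}\sum_Ic_I(p)\prod_{i\in I}\frac{p-1}{p^{\beta_i-s\alpha_i}-1}.
$$
Here $c_I(p)$ counts the $\F_p$-points of the resolution that lie on
$E_i$ exactly for $i\in I$. Since $c_I(p)\ll p^{h-|I|}$, the expression
is bounded.
\end{proof}

\subsection{Conclusion of the proof}
By Lemma~\ref{rank}, some minor $\Delta(g)$ of $c(g)$ of size $d-r$ is
not identically zero on $\TT$. (If $r=d$, take $\Delta=1$.) For
$u,v\in L$ we have
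$$
\omega(ug,v)=\sum_i\big(t_i\,a_i(u)b_i(v)-t_i^{-1}b_i(u)a_i(v)\big).
$$
Each $t_i$ and each $t_i^{-1}$ multiplies a form of rank at most one.
Thus $t_i$ occurs in $\Delta$ only with the exponents $-1,0,1$.

The eigenvalues $y_i,y_i'$ of $y\in\OF\otimes\C$ on $a_i,b_i$ are linear
coordinates on $\OF\otimes\C$. For $g=y/y^*$ we have $t_i=y_i/y_i'$, and
$\det y=\prod y_iy_i'$. So $\det(y)\Delta(y/y^*)$ is a nonzero
polynomial of degree at most two in each of these coordinates. In a
basis of $\OF$ it has rational coefficients. Let $f$ be a nonzero
integer multiple of it with integer coefficients.

For $y\in Y_p$, the Smith normal form of $c(y/y^*)$ shows that
$$
\kappa_{p^k}(y/y^*)\leq\min\big(p^{kd},\,p^{kr}|f(y)|_p^{-1}\big).
$$
For $0<\epsilon<1/2$ it follows that
$$
\kappa_{p^k}(y/y^*)^{1/2}\leq p^{k(r/2+d\epsilon)}|f(y)|_p^{-(1/2-\epsilon)}.
$$
Lemma~\ref{moments} now gives
$I_p(k)\leq C_\epsilon\,p^{k(r/2+d\epsilon)}$, with $C_\epsilon$
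independent of $p$ and $k$. Since
$C_\epsilon^{\nu(N)}\ll_\epsilon N^\epsilon$, the upper bound follows
from \eqref{product}.

For the lower bound let $N=n^2$, and let $W$ attain the maximum that
defines $r$. Put $w=\dim W$ and $m=\dim(L\cap W)$. Then
$L\cap W^\perp=(L+W)^\perp$ has dimension $d-w+m$. Let $\Gamma$ be the
reduction modulo $N$ of
$$
(W\cap\Z^{2d})+n\,(W^\perp\cap\Z^{2d}).
$$
It is invariant, and $\omega$ vanishes on it. The integer points of
$L\cap W\subset L\cap W^\perp$ form a flag of direct summands of
$\Z^{2d}$, so
$$
|\Gamma\cap L|\geq N^mn^{d-w}=N^{(d+r)/2}.
$$
Lemma~\ref{lower} completes the proof. \qed

\section{Value distribution}

Let $A$ be generic. By (G1), $L$ is a graph $b=Sa$, where $S$ is a
symmetric matrix whose principal minors are all nonzero. For
$J\subset\{1,\dots,d\}$ let $V_J$ be the subspace on which $a_i=b_i=0$
for $i\notin J$. By (G2),
\begin{equation}\label{connected}
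\dim(L\cap V_J)<|J|\qquad\text{for }0<|J|<d.
\end{equation}
We take $p$ so large that the coordinates, and these properties, survive
reduction to $\overline\F_p$. Put $n=2^d$. Implied constants do not
depend on $p$, on the eigenfunctions, or on the finite field.

\subsection{The Weil representation}
We need all finite extensions $\F_q$ of $\F_p$. Let
$\theta=e_p\circ\operatorname{Tr}_{\F_q/\F_p}$, and let $\Lambda$ be the
quadratic character of $\F_q^\times$. On $L^2(\F_q^d)$ put
$$
\tau(v)\phi(x)=\theta(\tfrac12v_1\cdot v_2+v_2\cdot x)\phi(x+v_1).
$$
The Weil representation $U$ of $Sp(2d,\F_q)$ satisfies
$U(g)^{-1}\tau(v)U(g)=\tau(vg)$. For $q=p$ the Hecke operators are, up
to scalars, the $U(g)$ with $g\in\TT(\F_p)$. We use the following facts
\cite{Ge,GH2,Ke}.
\begin{itemize}
\item For an orthogonal splitting of $\F_q^{2d}$, the representation $U$
restricts to the tensor product of the Weil representations of the
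summands.
\item If $g-1$ is invertible then $\tr U(g)=\Lambda((-1)^d\det(g-1))$.
\item $\TT(\F_q)$ is a product of cyclic groups, one for each minimal
invariant symplectic subspace. A character occurs in $U$ exactly once if
and only if none of its components has order two.
\end{itemize}

Fix a simple eigenfunction $\psi$ with character $\chi$, and let
$\chi_q$ be the composite of $\chi$ with the norm
$\TT(\F_q)\to\TT(\F_p)$. Fix a field $\F_{q_0}$ over which the
coordinates $a_i,b_i$ are defined. For $\F_q\supset\F_{q_0}$ write
$\chi_q(g)=\prod_i(\eta_i\Lambda)(t_i)$. Each $\eta_i\Lambda$ has the
same order as a component of $\chi$, so all the $\eta_i$ are nontrivial.
It follows that $\chi_q$ occurs exactly once for every $q$. Let $\psi_q$
be the corresponding normalized eigenfunction.

We use $\ell$-adic sheaves, identifying $\overline\Q_\ell$ with $\C$,
and write $\tf_\sF$ for trace functions. The Fourier transform preserves
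perversity, purity and geometric irreducibility \cite{La}. Every complex
below is built from rank one character sheaves by a bounded number of
standard operations and middle extensions. By \cite{SFFK} its complexity
is bounded independently of $p$ and $\chi$. Hence so are its Betti
numbers, the dimensions of its stalks, and the degrees of a
stratification on which its cohomology sheaves are lisse.

\subsection{A reduction to exponential sums}

\begin{lem}\label{split}
There is a lisse sheaf $\sF$ of rank $n$ on $\Aff^d$ over $\F_{q_0}$,
pure of weight zero, such that for all $\F_q\supset\F_{q_0}$ and
$x\in\F_q^d$,
$$
|\psi_q(x)|=(1-1/q)^{-d/2}\,|\tf_\sF(x)|.
$$
\end{lem}

\begin{proof}
Pass to the model of the Weil representation attached to the coordinates
$(a,b)$. There the torus acts by
$\phi(y)\mapsto\Lambda(\prod t_i)\phi(t_1y_1,\dots,t_dy_d)$, so $\psi_q$
becomes $(1-1/q)^{-d/2}\prod\eta_i(y_i)$, up to a phase. The normalized
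delta functions of the original model are the joint eigenfunctions of
the $\tau(v)$ with $v\in L$. In the new model these are the functions
$\theta(-\frac12y\cdot Sy-\xi\cdot y)$, and comparing eigenvalues shows
that $\xi$ is an invertible linear function of $x$. Thus
$$
|\psi_q(x)|=(q-1)^{-d/2}\Big|\sum_{y\in(\F_q^\times)^d}\prod_i\eta_i(y_i)\,
\theta(\tfrac12y\cdot Sy+\xi\cdot y)\Big|.
$$
All $\eta_i$ are nontrivial, so the rank one sheaf attached to
$\prod\eta_i(y_i)\theta(\frac12y\cdot Sy)$, extended by zero, is a
middle extension. Its Fourier transform is therefore a pure,
geometrically irreducible perverse sheaf.

To find the stalks we use the following theorem \cite{Fu} (see also
\cite{AS}). If a Laurent polynomial in $d$ variables is nondegenerate
for its Newton polyhedron at infinity, and this polyhedron has dimension
$d$, then for any Kummer twist the compactly supported cohomology of
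$\Gm^d$ lies in degree $d$, and has dimension $d!$ times the volume of
the polyhedron. For every $\xi$, our polyhedron is the simplex spanned
by $0$ and twice the standard basis vectors. The faces not containing
$0$ carry the quadratic forms of the principal submatrices of $S$, and
these are nonsingular. So the theorem applies, and the dimension is
$2^d$.

After normalizing the weight, the Fourier transform is thus $\sF[d]$ for
a sheaf $\sF$ all of whose stalks have dimension $n$. By irreducibility,
$\sF$ is the direct image of its restriction to a dense open set where
it is lisse. Since no stalk drops in dimension, $\sF$ is lisse
everywhere.
\end{proof}

If $A$ is diagonalizable modulo $p$ we may take $q_0=p$. This proves
part (2) of Theorem~\ref{thm3}.

\subsection{Matrix elements}
In general $\sF$ is not given over $\F_p$. To descend we use the matrix
elements $m(v)=\langle\tau(v)\psi_q,\psi_q\rangle$. For every $q$ they
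satisfy $m(0)=1$ and
\begin{equation}\label{fourier}
|\psi_q(x)|^2=\sum_{v\in L(\F_q)}m(v)\,\theta(-v_2\cdot x).
\end{equation}
Their expression as exponential sums is known \cite{GH2,Ke}, and we
recall the derivation.

Conjugating by $\tau(w)$ with $wg=w$ shows that $\tr(\tau(v)U(g))=0$
unless $v$ is in the image of $g-1$. If $g-1$ is invertible, conjugating
$U(g)$ by $\tau(wg)$, where $v=w(1-g)$, gives
$$
\tr(\tau(v)U(g))=\theta(\tfrac14\omega(v,vX))\tr U(g),\qquad
X=\frac{g+1}{g-1}\in\lt.
$$
Suppose that $(a_i(v),b_i(v))\neq0$ for every $i$. Then $v$ can lie in
the image of $g-1$ only if $g-1$ is invertible. Writing
$g_X=(X+1)/(X-1)$, we obtain
\begin{equation}\label{matrixel}
m(v)=\frac1{|\TT(\F_q)|}\sum_X\overline{\chi_q(g_X)}\,
\Lambda((-1)^d\det(g_X-1))\,\theta(\tfrac14\omega(v,vX)),
\end{equation}
where $X$ runs over the elements of $\lt(\F_q)$ with $X-1$ invertible.

Let $\mu(v)$ be the linear form $X\mapsto\frac14\omega(v,vX)$ on $\lt$.
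Its coordinates are $-\frac12a_i(v)b_i(v)$. The sum in \eqref{matrixel}
equals $(-1)^dq^{d/2}\tf_{\sK}(\mu(v))$, where $\sK=\sK_\chi$ is the
normalized Fourier transform of a rank one sheaf on $\lt$, defined over
$\F_p$. Geometrically,
$$
\sK_\chi\simeq\sK_{\eta_1}\boxtimes\dots\boxtimes\sK_{\eta_d},
$$
where $\sK_\eta$ is the Fourier transform on $\Aff^1$ of the Kummer
sheaf $\sL_{\overline\eta}((X+1)/(X-1))$. Each $\sK_\eta$ is a sheaf
with stalks of dimension at most two, so $|\tf_\sK|\leq2^d$.

Let $L^\circ\subset L$ be the open set where all $a_ib_i$ are nonzero,
and let $\sM_\chi$ be the restriction of $\mu^*\sK_\chi$ to $L^\circ$.

\begin{lem}\label{irreducible}
The sheaf $\sM_\chi$ is lisse, pure of weight zero and geometrically
irreducible. Distinct $\chi$ give geometrically non-isomorphic sheaves.
Moreover
\begin{equation}\label{boundary}
\sum_{0\neq v\in(L\setminus L^\circ)(\F_q)}|m(v)|^2\ll1/q.
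\end{equation}
\end{lem}

\begin{proof}
The sheaf $\sL_{\overline\eta}((X+1)/(X-1))$ is tamely ramified at
$\pm1$, with mutually inverse characters, and is unramified elsewhere,
including at $\infty$. By Laumon's stationary phase principle
\cite[Chapter 7]{Ka2}, the sheaf $\sK_\eta$ on $\Gm$ is lisse of rank
two, pure and irreducible. Its local monodromy at $0$ is a nontrivial
unipotent, and at $\infty$ it is the sum of a character and its inverse.
So its determinant is trivial, and its geometric monodromy group is
$SL_2$.

Suppose $\sK_{\eta'}\simeq\sK_\eta\otimes\sL$ on $\Gm$, with $\sL$ of
rank one. Then $\sL$ has order at most two and is unramified at $0$, so
it is trivial. Fourier inversion gives $\eta=\eta'$. By Goursat's lemma,
$\sK_\eta\oplus\sK_{\eta'}$ has monodromy group $SL_2\times SL_2$ when
$\eta\neq\eta'$.

Consequently, for $\chi\neq\chi'$, the sheaves $\sK_\chi$ and
$\sK_{\chi'}$ on $\Gm^d$ are geometrically irreducible and
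non-isomorphic, and their sum has connected geometric monodromy group.

A zero of $\mu$ lies in an invariant Lagrangian, so by (G1) the only
zero of $\mu$ on $L$ is the origin. Being homogeneous, $\mu$ is finite
on $L$, and so $L^\circ\to\Gm^d$ is dominant. The induced map of
geometric fundamental groups has open image, and hence pulling back does
not change a connected monodromy group. This proves the first two
assertions.

For $v\neq0$ let $J$ be the set of $i$ with $(a_i(v),b_i(v))\neq0$. The
splitting $V_J\oplus V_{J^c}$ is defined over $\F_q$, and $\psi_q$ is a
tensor product with respect to it. Formula \eqref{matrixel} for $V_J$
gives $|m(v)|^2\ll q^{-|J|}$. The number of points of
$L\setminus L^\circ$ with a given $J$ is $O(q^{|J|-1})$. This follows
from \eqref{connected} if $|J|<d$, and from
$\dim(L\setminus L^\circ)<d$ if $|J|=d$. Summing over $J$ gives
\eqref{boundary}.
\end{proof}

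\subsection{Monodromy}
Let $P$ be the middle extension of $\sM_\chi[d]$ to $L$. Let
$\sA_\chi[d]$ be its Fourier transform, normalized so that
$$
\tf_{\sA_\chi}(x)=q^{-d/2}\sum_{v\in L(\F_q)}\tf_P(v)\,\theta(-v_2\cdot x).
$$
It is a pure, geometrically irreducible perverse sheaf defined over
$\F_p$. By Lemma~\ref{irreducible} and Fourier inversion, distinct
$\chi$ give geometrically non-isomorphic $\sA_\chi$.

On $L^\circ$, formula \eqref{matrixel} gives
$m(v)=(1+O(1/q))\,q^{-d/2}\tf_P(v)$. On $L\setminus L^\circ$, the sheaf
$\mathcal H^{i-d}(P)$ has weights at most $i$ and support of dimension
at most $d-1-i$. So the sum of $|\tf_P(v)|^2$ over $L\setminus L^\circ$
is $O(q^{d-1})$. By \eqref{fourier}, \eqref{boundary} and Plancherel's
formula, for every $q$,
\begin{equation}\label{approx}
q^{-d}\sum_{x\in\F_q^d}\big|\,|\psi_q(x)|^2-1-\tf_{\sA_\chi}(x)\big|^2\ll1/q.
\end{equation}

\begin{lem}\label{monodromy}
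For large $p$, $\sA_\chi$ is a lisse sheaf on $\Aff^d$, pure of weight
zero. Its geometric monodromy group is $PGL_n$, acting on
$\mathfrak{sl}_n$ by the adjoint representation.
\end{lem}

\begin{proof}
The sheaf $\operatorname{End}^0\sF$ of traceless endomorphisms has trace
function $|\tf_\sF|^2-1$. By Lemma~\ref{split} and \eqref{approx}, the
difference between this function and $\tf_{\sA_\chi}$ tends to zero in
mean square as $\F_q\supset\F_{q_0}$ grows. By the orthogonality
relations \cite[Chapter 1]{Ka3}, two pure perverse sheaves with this
property have the same geometric constituents, with the same
multiplicities. So $\sA_\chi\simeq\operatorname{End}^0\sF$
geometrically. In particular $\sA_\chi$ is a lisse sheaf, and its
geometric monodromy group $G\subset PGL_n$ acts irreducibly on
$\mathfrak{sl}_n$.

The Lie algebra of $G$ is an invariant subspace of $\mathfrak{sl}_n$, so
$G$ is either $PGL_n$ or finite. If it is finite, then by Jordan's
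theorem it has an abelian normal subgroup whose index is bounded in
terms of $n$. For large $p$ this index is prime to $p$. Affine space
over $\overline\F_p$ has no nontrivial connected Galois \'etale cover of
degree prime to $p$, so $G$ is abelian. This contradicts irreducibility,
since $n^2-1>1$.
\end{proof}

\subsection{Conclusion of the proof}
The eigenfunctions $\psi_1,\dots,\psi_s$ are simple and orthogonal, so
their characters $\chi_j$ are distinct. Put $\sA_j=\sA_{\chi_j}$. The
geometric monodromy group of $\bigoplus\sA_j$ is all of $(PGL_n)^s$.
Otherwise, by the Goursat--Ribet lemma, its projection to some pair of
factors would be the graph of an automorphism. Every automorphism
preserves the class of the adjoint representation, so two of the $\sA_j$
would be geometrically isomorphic.

The arithmetic monodromy group of $\sA_j$ normalizes $PGL_n$. By Schur's
lemma, the Frobenius elements at the points of $\F_p^d$ therefore lie in
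a single coset $\zeta_j\sigma_jPGL_n$. Here $\zeta_j$ is a scalar, of
modulus one by purity, and $\sigma_j$ is either the identity or, if
$n\geq4$, the outer automorphism $Y\mapsto-Y^{\mathrm T}$. The values
$\zeta_j^{-1}\tf_{\sA_j}(x)$ are bounded. They are also real, since
automorphisms preserve the Killing form.

Fix integers $h_1,\dots,h_s\geq0$, and apply the trace formula and
Deligne's theorem \cite{De} to $\bigotimes\sA_j^{\otimes h_j}$. The main
term is the trace of Frobenius on the geometric coinvariants, which
gives
$$
p^{-d}\sum_{x\in\F_p^d}\prod_j\big(\zeta_j^{-1}\tf_{\sA_j}(x)\big)^{h_j}
=\prod_j\int_{SU(n)}\tr(\sigma_j\Ad u)^{h_j}\,du+O(p^{-1/2}),
$$
with a constant depending on the $h_j$.

Any sequence of primes has a subsequence on which the $\sigma_j$ are
constant and the $\zeta_j$ converge, say to $z_j$. Along it, the method
of moments and \eqref{approx} show that the vector $(|\psi_j(Q)|^2)_j$
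converges in distribution to
$$
\big(1+z_j\tr(\sigma_j\Ad u_j)\big)_j,
$$
where the $u_j$ are independent and Haar distributed in $SU(n)$. Since
$|\psi_j|^2\geq0$, continuity gives
$$
1+z_j\tr(\sigma_j\Ad u)\geq0\qquad\text{for every }u\in SU(n).
$$

This positivity determines the coset. If $\sigma_j$ were outer, the
trace would take the value $1-n$ at $u=1$ and the value $1+n$ at the
standard alternating matrix. For $n\geq4$ and $|z_j|=1$, the numbers
$1+z_j(1-n)$ and $1+z_j(1+n)$ cannot both be nonnegative. So $\sigma_j$
is the identity. Taking $u=1$ now gives $1+z_j(n^2-1)\geq0$, whence
$z_j=1$.

Finally, $1+\tr\Ad u=|\tr u|^2$. Every subsequential limit of
$(|\psi_j(Q)|)_j$ is therefore the law of $(|\tr u_j|)_j$. As the law of
$|\tr u|$ has no atoms, part (1) of Theorem~\ref{thm3} follows. \qed

\end{document}
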